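\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\Nl}{\mathcal N_{\rm loc}}
\newcommand{\E}{\mathcal E}
\newcommand{\step}[2]{\par\medskip\noindent{\bf step #1} #2.\par\smallskip}

\title[Smooth type II blow up in dimension four]{A short proof of smooth type II blow up for the energy critical wave equation in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hillairet and Rapha\"el: the focusing cubic wave equation on $\RR^4$ has $\mathcal C^\infty$ solutions, of energy arbitrarily close to that of the ground state $Q$, which concentrate one copy of $Q$ in finite time at the scale
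$$\lambda(t)=(T-t)e^{-\sqrt{|\log(T-t)|}(1+o(1))}.$$
The proof uses no corrected blow up profile and no numerical spectral property. A crude $\dot H^2$ bound follows from the absence of embedded eigenvalues. The speed is then obtained by completing a square between two flux identities on the backward light cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

We consider real radial solutions of
\begin{equation}\label{wave}
\pa_{tt}u-\Delta u-u^3=0,\qquad (u,\pa_tu)_{|t=0}=(u_0,u_1),\qquad x\in\RR^4 .
\end{equation}
The scaling $u\mapsto\lambda^{-1}u(t/\lambda,x/\lambda)$ preserves both the equation and its conserved energy
$$E(u,\pa_tu)=\int\frac12(\pa_tu)^2+\frac12|\nabla u|^2-\frac14u^4 .$$
The ground state
$$Q(r)=\Big(1+\frac{r^2}8\Big)^{-1},\qquad \Delta Q+Q^3=0,$$
minimizes the quotient $\|\nabla f\|_{L^2}/\|f\|_{L^4}$, by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Kenig and Merle \cite{KM} classified the dynamics below its energy. Above it, a solution may break down in finite time while staying bounded in $\dot H^1\times L^2$. This is called type II blow up.

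\subsection{On type II blow up for critical wave equations}

Krieger, Schlag and Tataru \cite{KST} constructed type II solutions with a continuum of polynomial speeds in dimension three. For dimensions four and five, see Jendrej \cite{Jendrej} and Samuelian \cite{Samuelian}. These constructions start from the singularity.

A different method follows smooth data forward in time. It was developed for equivariant wave maps by Rodnianski and Sterbenz \cite{RS} and by Rapha\"el and Rodnianski \cite{RR}, who found the speed $(T-t)e^{-\sqrt{|\log(T-t)|}+O(1)}$ in the corotational class. K.~Kim \cite{KKim} later computed the limit of the $O(1)$ term, and Jeong \cite{Jeong} constructed quantized speeds.

Hillairet and Rapha\"el \cite{HR} carried this method over to \eqref{wave}. With $b=-\lambda_t$, they replace $Q$ by a truncated approximate self similar profile $Q+b^2T_1$, and prove that the remainder is $O(b^2/|\log b|)$ in $\dot H^2$. The logarithmic gain makes the remainder negligible in the law of $b$. Their $\dot H^2$ estimate depends on the sign of several terms, and on the coercivity of a quadratic form which is checked numerically. We know of no other proof of their result.

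\subsection{Statement of the result}

We write $Q_\lambda(x)=\lambda^{-1}Q(x/\lambda)$. Our aim is to reprove \cite[Theorem 1.1]{HR}, in the following form.

\begin{theorem}[Smooth type II blow up in dimension four]\label{main}
Let $\alpha^*>0$. There are radial data $u_0,u_1\in\mathcal C^\infty_c(\RR^4)$ with
$$E(u_0,u_1)<E(Q,0)+\alpha^*$$
whose solution to \eqref{wave} blows up at a finite time $T$ and is bounded in $\dot H^1\times L^2$ on $[0,T)$. Moreover, there are $(u^*,v^*)\in\dot H^1\times L^2$ and $\lambda(t)>0$ such that, as $t\to T$,
\begin{equation}\label{conv}
\big(u(t)-Q_{\lambda(t)},\pa_tu(t)\big)\to(u^*,v^*)\quad\text{in }\dot H^1\times L^2,
\end{equation}
\begin{equation}\label{law}
\lambda(t)=(T-t)e^{-\sqrt{|\log(T-t)|}(1+o(1))}.
\end{equation}
\end{theorem}

\noindent{\it Comments on the result}

\smallskip
{\it 1. What is simplified.} We linearize at $Q$ itself, and we only prove that the remainder is $O(b^2)$. This removes the profile and its error estimates, the logarithmic gain, the sign conditions and the numerics. The convergence \eqref{conv}, for which \cite{HR} refers to \cite{RR}, follows from one integration in time. No result of \cite{HR} or \cite{RR} is used. We rely only on the classical Cauchy theory, the extremality of $Q$ and textbook spectral theory. In exchange, we do not recover the finer bound on the remainder which appears in the proof in \cite{HR}.

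\smallskip
{\it 2. What is borrowed.} The scheme of modulation, $\dot H^2$ energy and shooting on the unstable mode is that of \cite{HR}, which draws on \cite{RR} and on C\^ote, Martel and Merle \cite{CMM}. Testing the equation against a truncation of $\Lambda Q$, and the role of the identity \eqref{poho}, come from \cite{RR,HR}. Test functions cut off exactly on the light cone were used in \cite{KKim}. Coupling an energy with a Morawetz or virial functional is standard, see \cite{RS,Collot,GJZ}. For the Schr\"odinger equation, T.~Kim \cite{TKim} recently replaced repulsivity by the absence of embedded eigenvalues, through resolvent estimates and Kato smoothing. We need much less than a smoothing estimate: Proposition \ref{comm} is a stationary form of the classical RAGE theorem \cite[vol.~III]{ReedSimon}. To our knowledge, its use in this problem and the derivation of the speed in Section \ref{sharp} are new.

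\subsection{Strategy of the proof}

Write $u=(Q+\e)_\lambda$ and $b=-\lambda_t$.

\step{1}{A crude bound}
Let $\E$ be the rescaled $\dot H^2$ energy of $\e$. In the time $ds=dt/\lambda$ it satisfies, schematically,
$$\E_s+2b\E=O\big(b\sqrt\E\,(\Nl+b^2)\big),$$
where $\Nl$ is a local norm of lower order. The linearized operator has no eigenfunction besides the unstable mode, which is removed by shooting. By a soft argument, $\Nl^2$ is then bounded by a time derivative plus an arbitrarily small multiple of $\E$, up to $O(b^4)$. The damping term $2b\E$ absorbs this multiple, and we get $\E\lesssim b^4$. This already forces blow up, with $\lambda\approx b(T-t)$.

\step{2}{Two flux identities}
Let $\tau=-\log(T-t)$ and $\ell=\log\frac{T-t}\lambda$. The crude bound does not determine the normalized flux
$$q=\frac{r^2(\pa_tu-\pa_ru)}{8b}\quad\text{on the cone }r=T-t .$$
It only shows that $q$ is bounded. It does determine, to leading order, the energy inside the cone and the momentum along $\Lambda Q$ inside the cone. The balance laws of these two quantities give
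$$\ell^2\approx\int q^2\,d\tau,\qquad \ell^2\approx\int(2q-1)\,d\tau .$$
By subtraction, $(q-1)^2$ has vanishing mean. Hence $\ell^2\sim\tau$, which is \eqref{law}.

\subsection{Notations}

All functions and function spaces are real and radial. We drop the area of the sphere and write $\int f=\int_0^\infty f\,y^3dy$, $(f,g)=\int fg$ and $\|f\|=\|f\|_{L^2}$. A prime denotes $\pa_y$. We set
$$\Lambda=1+y\pa_y,\qquad D=2+y\pa_y,\qquad H=-\Delta-3Q^2,\qquad \Phi=D\Lambda Q .$$
Since $gDf+fDg=y^{-3}(y^4fg)'$, the operator $D$ is antisymmetric. Direct computation gives
\begin{equation}\label{explicit}
yQ'=2Q^2-2Q,\qquad \Lambda Q=2Q^2-Q,\qquad \Phi=8Q^3-6Q^2,\qquad H\Lambda Q=0 .
\end{equation}
In particular $|\Lambda Q|\le Q$ and $|\Phi|+|D\Phi|\lesssim Q^2$. As $B\to\infty$,
\begin{equation}\label{tail}
\Lambda Q(B)=-8B^{-2}+O(B^{-4}),\qquad (\Lambda Q)'(B)=16B^{-3}+O(B^{-5}),
\end{equation}
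\begin{equation}\label{poho}
\int_{y\le B}(\Lambda Q)^2=64\log B+O(1),\qquad \int_{y\le B}\Phi\Lambda Q=\frac{B^4}2(\Lambda Q)^2(B)=32+O(B^{-2}).
\end{equation}
We freely use the Sobolev inequalities $\|f\|_{L^4}+\|yf\|_{L^\infty}\lesssim\|\nabla f\|$ for radial $f\in\dot H^1$. Finally, $\chi$ is a smooth cut off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{A commutator property of the linearized operator}

The operator $H$ is self adjoint on $L^2$, with domain $H^2$ and essential spectrum $[0,\infty)$. In this section we determine its eigenvalues, and deduce the only dispersive property that we need.

\begin{lemma}[Point spectrum]\label{spec}
$H$ has exactly one eigenvalue, $-\nu^2$ with $\nu>0$, and it is simple. The normalized eigenfunction $\psi$ is a positive Schwartz function, and $(\psi,\Lambda Q)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{spec}]
We have $(HQ,Q)=-2\int Q^4<0$, so truncating $Q$ shows that $H$ has a negative eigenvalue. The second variation of the Sobolev quotient at its minimizer $Q$ gives $(Hf,f)\ge0$ when $(f,Q^3)=0$. Hence there is only one negative eigenvalue, counted with multiplicity. Positivity and exponential decay are standard for a ground state, and $H\Lambda Q=0$ gives the orthogonality.

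The solutions of $Hf=0$ which are regular at the origin are the multiples of $\Lambda Q\notin L^2$, so $0$ is not an eigenvalue. Suppose that $Hf=k^2f$ with $k>0$ and $f\in H^2$. Then $w=y^{3/2}f$ solves $w''+k^2w=Ww$ with $W=\frac3{4y^2}-3Q^2$, so $m=(w')^2+k^2w^2$ satisfies $|m'|\le k^{-1}|W|m$. Since $\int_1^\infty|W|\,dy<\infty$, we get $m(y)\ge c\,m(1)$ for $y\ge1$, with $c>0$. But $\int_1^\infty m\,dy<\infty$. Thus $m(1)=0$ and $f=0$.
\end{proof}

\begin{proposition}[Approximation by commutators]\label{comm}
Let $L$ be a Hilbert--Schmidt operator on $L^2$ and let $\delta>0$. There are $c\in\RR$ and finitely many $\phi_j,\tilde\phi_j\in\mathcal C^\infty_c$ such that, for all $f\in L^2$,
$$\|Lf\|^2\le\sum_j\big[(f,H\phi_j)(f,\tilde\phi_j)-(f,\phi_j)(f,H\tilde\phi_j)\big]+c(f,\psi)^2+\delta\|f\|^2 .$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{comm}]
Let $\phi\otimes\tilde\phi$ be the operator $f\mapsto(f,\phi)\tilde\phi$. We show that $\psi\otimes\psi$ and the operators
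$$H\phi\otimes\tilde\phi-\phi\otimes H\tilde\phi,\qquad\phi,\tilde\phi\in\mathcal C_c^\infty,$$
span a dense subspace of the Hilbert--Schmidt class. The claim then follows by approximating $L^*L$ within $\delta$.

Let $S$ be orthogonal to all these operators. Then $(S\psi,\psi)=0$ and $(SH\phi,\tilde\phi)=(S\phi,H\tilde\phi)$. By density, the second identity holds for $\phi,\tilde\phi\in H^2$. Hence $S$ commutes with the bounded self adjoint operator $(H+4)^{-1}$, and so does $S^*S$.

Since $S^*S$ is compact, each of its eigenspaces with nonzero eigenvalue has finite dimension. Such a space is invariant under $(H+4)^{-1}$, so it is spanned by eigenfunctions of $H$. By Lemma \ref{spec} it equals $\RR\psi$. Therefore $S$ vanishes on $\psi^\perp$. By commutation $S\psi\in\RR\psi$, and $(S\psi,\psi)=0$ gives $S=0$.
\end{proof}

\section{Description of the trapped regime}

We first recall the classical Cauchy theory, see \cite{Sogge}. It rests on the energy inequality and on the fact that $u\mapsto u^3$ is Lipschitz from bounded sets of $H^2(\RR^4)$ to $H^1(\RR^4)$. Data in $\mathcal C_c^\infty$ generate a unique maximal smooth solution on an interval $[0,T)$, whose support spreads at speed at most one. On compact subintervals, the solution and its derivatives depend continuously on the data. If $T<\infty$, then $(u,\pa_tu)$ is unbounded in $H^2\times H^1$.

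\subsection{Initial data and modulation}

Fix $Z,Y\in\mathcal C^\infty_c$, with $Z\ge0$ supported in $\{y<1\}$ and $Y$ supported in $\{1<y<2\}$, such that
$$(\Lambda Q,Z)=1,\qquad (Y,\psi)=1 .$$
For small $b_0>0$ and $a\in\RR$, let $u$ be the solution with data
\begin{equation}\label{data}
u_0=\chi(b_0r)Q,\qquad u_1=b_0\chi(b_0r)\Lambda Q+aY,
\end{equation}
and let $T(a)$ be its life time. Given a scale $\lambda(t)>0$, we set
$$U=\lambda u(t,\lambda y),\qquad v=\lambda^2\pa_tu(t,\lambda y),\qquad b=-\lambda_t,\qquad s=\int_0^t\frac{dt'}{\lambda(t')} .$$
Then \eqref{wave} becomes
\begin{equation}\label{Uv}
U_s+b\Lambda U=v,\qquad v_s+bDv=\Delta U+U^3 .
\end{equation}
We define $\lambda$ as the maximal solution of the ordinary differential equation
\begin{equation}\label{ode}
-\lambda_t=\frac{(v,Z)}{(\Lambda U,Z)},\qquad\lambda(0)=1 .
\end{equation}
Its right hand side is a smooth function of $(t,\lambda)$ where $\lambda>0$ and $(\Lambda U,Z)>0$. By \eqref{Uv}, this choice keeps $(U,Z)$ equal to its initial value $(Q,Z)$.

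\subsection{Equations for the remainder}

We decompose
$$U=Q+\e,\qquad v=b\Lambda Q+\eta,\qquad\text{so that}\quad(\e,Z)=0,$$
and introduce
\begin{equation}\label{defg}
g=H\e+b^2\Phi-3Q\e^2-\e^3=b^2\Phi-\lambda^3\pa_{tt}u(t,\lambda y).
\end{equation}
The system \eqref{Uv} reads
\begin{equation}\label{system}
\e_s+b\Lambda\e=\eta,\qquad \eta_s+bD\eta=-g-b_s\Lambda Q .
\end{equation}
The time derivative of \eqref{wave} rescales to $(\pa_s+b(D+1))(b^2\Phi-g)=(\Delta+3U^2)v$. Since $Hv=H\eta$, this gives
\begin{equation}\label{eqg}
g_s+b(D+1)g=H\eta+\mathcal R,
\end{equation}
$$\mathcal R=2bb_s\Phi+b^3(D+1)\Phi-3(2Q\e+\e^2)(b\Lambda Q+\eta).$$
All these functions are smooth, and $(\e,\eta,g)=(-Q,-b\Lambda Q,b^2\Phi)$ for large $y$. This justifies the integrations by parts below.

\subsection{The bootstrap estimates}

We use a global norm, a local norm, and the normalized unstable and stable modes:
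$$\N^2=\|H\e\|^2+\|\nabla\eta\|^2,\qquad \Nl^2=\|Q^2\e\|^2+\|Q\eta\|^2,\qquad\kappa_\pm=\frac{(\eta\pm\nu\e,\psi)}{b^2}.$$
At $t=0$ we have
$$b=b_0,\qquad\e=(\chi(b_0y)-1)Q,\qquad\eta=b_0(\chi(b_0y)-1)\Lambda Q+aY .$$
Hence $\kappa_\pm(0)=ab_0^{-2}+o(1)$ as $b_0\to0$, and the $o(1)$ terms do not depend on $a$. Let $A$ be the universal constant given by Lemma \ref{modes} below, and let $I$ be the compact interval of those $a$ for which $|\kappa_+(0)|\le A$. For $a\in I$, the decay of $Q$ gives
\begin{equation}\label{init}
|\kappa_-(0)|\le A+1,\qquad\N(0)\lesssim b_0^2,\qquad\|\nabla\e(0)\|^2+\|v(0)\|^2\lesssim b_0^2|\log b_0| .
\end{equation}

\begin{definition}[Exit time]
Let $K\geq1$ be a large constant. For $a\in I$, the solution is trapped on $[0,t]\subset[0,T(a))$ if $\lambda$ is defined on $[0,t]$ and the following bounds hold there:
\begin{align}
&0<b\le\sqrt{b_0},\qquad\|\nabla\e\|\le\sqrt{b_0},\label{B1}\\
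&\N\le Kb^2,\label{B2}\\
&|\kappa_+|\le A.\label{B3}
\end{align}
The exit time $T_1(a)\in[0,T(a)]$ is the supremum of such $t$.
\end{definition}

\begin{proposition}[Existence of a trapped solution]\label{trapped}
There is $K$ such that, for every small enough $b_0$, some $a\in I$ satisfies $T_1(a)=T(a)$.
\end{proposition}

The proof is given in Section \ref{sharp}, after the estimates of the next section.

\section{Improved bounds}\label{improved}

Throughout this section we work on an interval $[0,t]$ on which the solution is trapped.

\begin{remark}
The constants are chosen in the order $A$, $K$, $b_0$. In this section, implicit constants and constants named $c$ or $C$ do not depend on $K$, $b_0$ or $a$. We take $b_0$ small depending on $K$, and in particular $K^3\sqrt{b_0}\le1$. Then
\begin{equation}\label{small}
K^3b\le1,\qquad b\N\le b^2,\qquad\N^2\le b^3,\qquad\N\|\nabla\e\|\le b^2 .
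\end{equation}
\end{remark}

\subsection{First bounds and modulation equations}

Lemma \ref{green} and the Sobolev inequalities give
\begin{equation}\label{point}
|\e(y)|\lesssim\N\sqrt{1+|\log y|},\qquad|y\e'|+|y\eta|+\|\Delta\e\|+\Nl\lesssim\N .
\end{equation}
It follows that $\|Q\e\|_{L^4}\lesssim\N$ and $\|\e^2\|_{L^4}\lesssim\|\e\nabla\e\|\lesssim\|\nabla\e\|\|\Delta\e\|\lesssim\N$. H\"older's inequality and \eqref{small} now bound all the nonlinear terms:
\begin{equation}\label{nonlin}
\|Q\e^2\|+\|\e^3\|\lesssim b^2,\qquad\|Q\e\eta\|+\|\e^2\eta\|\lesssim b^3,\qquad\|g-H\e\|\lesssim b^2 .
\end{equation}
Testing \eqref{system} against a Schwartz function $\phi$, we obtain
\begin{equation}\label{weak}
\pa_s(\e,\phi)=(\eta,\phi)+O_\phi(b\N),\qquad\pa_s(\eta,\phi)=-(g,\phi)-b_s(\Lambda Q,\phi)+O_\phi(b\N).
\end{equation}

\begin{lemma}[Control of $b$]\label{mod}
We have
\begin{equation}\label{bs}
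|(\eta,Z)|\lesssim b^2,\qquad|b_s|\lesssim\|Q^2\e\|+b^2\lesssim Kb^2 .
\end{equation}
Moreover, for $0<\delta\le\frac1{10}$ there are $\phi\in\mathcal C_c^\infty$ and $b_\delta>0$, depending only on $\delta$ and $K$, such that $\beta=(v,\phi)$ satisfies
\begin{equation}\label{beta}
|b-\beta|\le\delta\beta,\qquad|\beta_s|\le\delta\beta^2\qquad\text{whenever }b\le b_\delta .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mod}]
Differentiating $(\e,Z)=0$ gives $(\eta,Z)=b(\Lambda\e,Z)=O(b\N)$. We differentiate once more and use \eqref{weak} and \eqref{nonlin}:
$$b_s\big(1+(\Lambda\e,Z)\big)=-(g,Z)+O(b\N)=-(\e,HZ)+O(b^2).$$
This proves \eqref{bs}.

Since $\Lambda Q\notin L^2$, there are $\phi\in\mathcal C_c^\infty$ with $(\Lambda Q,\phi)=1$ and $\|\phi\|$ arbitrarily small. For such $\phi$ we have $\beta=b+(\eta,\phi)$, and \eqref{weak} gives
$$|\beta-b|\le C_\phi Kb^2,\qquad|\beta_s|\le|(g,\phi)|+C_\phi b\N\le CK\|\phi\|b^2+C_\phi Kb^3 .$$
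Choose $\phi$ with $CK\|\phi\|\le\delta/2$, and then $b_\delta$ small.
\end{proof}

\subsection{Dynamics of the eigenmodes}

\begin{lemma}[Stable and unstable modes]\label{modes}
There is a universal constant $A$ such that
\begin{equation}\label{out}
\pa_s|\kappa_+|>0\quad\text{whenever }|\kappa_+|=A,
\end{equation}
and
\begin{equation}\label{psi}
|(\e,\psi)|+|(\eta,\psi)|\lesssim b^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{modes}]
Take $\phi=\psi$ in \eqref{weak}. We have $(\Lambda Q,\psi)=0$ and $(g,\psi)=-\nu^2(\e,\psi)+O(b^2)$. Also $|b_s|\le\nu b/4$ for small $b_0$, by \eqref{bs}. Hence
$$|\pa_s\kappa_\pm\mp\nu\kappa_\pm|\le\frac\nu2|\kappa_\pm|+C_0 .$$
Neither \eqref{init} nor \eqref{B3} has been used so far, so $C_0$ does not depend on $A$. Set $A=4C_0/\nu$. Then $\pm\pa_s|\kappa_\pm|>0$ whenever $|\kappa_\pm|\ge A$. This proves \eqref{out}. It also propagates the initial bound $|\kappa_-|\le A+1$, which with \eqref{B3} gives \eqref{psi}.
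\end{proof}

\subsection{The energy bound}

\begin{lemma}[Smallness in the energy space]\label{energy}
We have
\begin{equation}\label{H1}
|E(u_0,u_1)-E(Q,0)|+\|\nabla\e\|^2+\|v\|^2+b^2\lesssim b_0^2|\log b_0| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{energy}]
By conservation and scale invariance of the energy,
$$E(u_0,u_1)-E(Q,0)=\frac12\|v\|^2+\frac12(H\e,\e)+O(\|\nabla\e\|^3).$$
Evaluating at $t=0$ and using \eqref{init} bounds the left hand side. By Lemma \ref{coer} and \eqref{psi}, $(H\e,\e)\ge c\|\nabla\e\|^2-Cb^4$. By \eqref{B1}, $b^4\le b_0^2$ and the cubic term can be absorbed. Finally, $b\lesssim\|v\|$ by \eqref{ode}.
\end{proof}

\subsection{Control of the local norm}

\begin{lemma}[A weak Morawetz inequality]\label{mora}
For every $\delta>0$ there is a $\mathcal C^1$ function $J(s)$ such that
$$|J|\le C_\delta\N^2,\qquad\Nl^2\le J_s+\delta\N^2+C_\delta b^4 .$$
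\end{lemma}

\begin{proof}[Proof of Lemma \ref{mora}]\leavevmode
\step{1}{Control of $\e$}
Let $f=H\e$. By Lemma \ref{green}, $Q^2\e=Lf$ for a fixed Hilbert--Schmidt operator $L$. Apply Proposition \ref{comm} to $L$ with a parameter $\delta'>0$, and set
$$J_1=\sum_j\big[(f,\phi_j)(\eta,H\tilde\phi_j)-(f,\tilde\phi_j)(\eta,H\phi_j)\big]=O_{\delta'}(\N^2).$$
For $\phi\in\mathcal C_c^\infty$ we have $(\Lambda Q,H\phi)=0$. So \eqref{weak}, applied to $H\phi$, and \eqref{nonlin} give
$$\pa_s(f,\phi)=(\eta,H\phi)+O_\phi(b^2),\qquad\pa_s(\eta,H\phi)=-(f,H\phi)+O_\phi(b^2).$$
The terms quadratic in $\eta$ cancel in $\pa_sJ_1$, which leaves
$$\pa_sJ_1=\sum_j\big[(f,H\phi_j)(f,\tilde\phi_j)-(f,\phi_j)(f,H\tilde\phi_j)\big]+O_{\delta'}(b^2\N).$$
Since $(f,\psi)=O(b^2)$ by \eqref{psi}, we conclude that
\begin{equation}\label{J1}
\|Q^2\e\|^2\le\pa_sJ_1+2\delta'\N^2+C_{\delta'}b^4 .
\end{equation}

\step{2}{Control of $\eta$}
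Let $J_2=(Q^2\e,\eta)$. By \eqref{point}, $\int Q^2|\e\eta|\lesssim\N^2$. By \eqref{system},
$$\pa_sJ_2=\|Q\eta\|^2-(Q^2\e,g)-b_s(Q^2\e,\Lambda Q)+b\int\Lambda(Q^2)\,\e\eta .$$
By \eqref{point}, \eqref{nonlin} and \eqref{bs}, the last three terms are $O\big((\|Q^2\e\|+b^2)\N\big)$. Young's inequality gives a constant $M_\delta>0$, depending only on $\delta$, such that
$$\Nl^2\le\pa_sJ_2+\frac\delta2\N^2+M_\delta\big(\|Q^2\e\|^2+b^4\big).$$
Now use \eqref{J1} with $\delta'=\delta/(4M_\delta)$, and take $J=J_2+M_\delta J_1$.
\end{proof}

\subsection{The $\dot H^2$ bound}

\begin{proposition}[$\dot H^2$ control of the remainder]\label{H2}
We have $\N\le C_*b^2$, where $C_*$ does not depend on $K$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{H2}]\leavevmode
\step{1}{Energy identity}
Let $\E=\|g\|^2+(H\eta,\eta)$. By Lemma \ref{coer}, \eqref{nonlin}, \eqref{bs} and \eqref{psi}, there is $c_0>0$ such that
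\begin{equation}\label{Ecoer}
c_0\N^2-Cb^4\le\E\le C(\N^2+b^4).
\end{equation}
An integration by parts gives
$$(H\eta,D\eta)=\|\nabla\eta\|^2+3\int yQQ'\eta^2=(H\eta,\eta)+3\int Q\Lambda Q\,\eta^2 .$$
Pair \eqref{eqg} with $g$, pair the second equation of \eqref{system} with $H\eta$, and add. Since $(H\eta,\Lambda Q)=0$, we find
$$\E_s+2b\E=2(\mathcal R,g)-6b\int Q\Lambda Q\,\eta^2 .$$
By \eqref{bs}, \eqref{nonlin} and $|\Lambda Q|\le Q$, we have $\|\mathcal R\|\lesssim b(\Nl+b^2)$. Therefore
$$\E_s+2b\E\le Cb(\Nl+b^2)(\N+b^2)\le\frac{c_0}2b\N^2+C_1b(\Nl^2+b^4).$$

\step{2}{Removal of the local term}
Apply Lemma \ref{mora} with $\delta=c_0/(2C_1)$. Together with \eqref{Ecoer}, it gives
$$\E_s+b\E\le C_1bJ_s+Cb^5 .$$
Set $\mathcal F=\E-C_1bJ$. By \eqref{small} and \eqref{bs}, $b|J|\lesssim b^4$ and $(|b_s|+b^2)|J|\lesssim K^3b^6\le b^5$. Hence
\begin{equation}\label{F}
\mathcal F=\E+O(b^4),\qquad\mathcal F_s+b\mathcal F\le C_2b^5 .
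\end{equation}

\step{3}{Integration}
Let $\beta$ be given by Lemma \ref{mod} with $\delta=\frac1{10}$, and take $\sqrt{b_0}\le b_{1/10}$. By \eqref{beta},
$$(\beta^4)_s+b\beta^4\ge\Big(\frac9{10}-\frac4{10}\Big)\beta^5\ge\frac{b^5}4 .$$
By \eqref{init}, we may choose $C_3\ge4C_2$, independent of $K$, such that $\mathcal F(0)\le C_3\beta^4(0)$. Since $\lambda_s=-b\lambda$, the function $(\mathcal F-C_3\beta^4)/\lambda$ is nonincreasing. Thus $\mathcal F\le C_3\beta^4\lesssim b^4$, and the claim follows from \eqref{F} and \eqref{Ecoer}.
\end{proof}

\section{Sharp description of the blow up}\label{sharp}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{trapped}]
Fix $K>C_*$ large enough for \eqref{B2} to hold at $t=0$. Suppose that $T_1=T_1(a)<T(a)$ for every $a\in I$.

On $[0,T_1]$ the solution $u$ is bounded, while $(\lambda u(t,\lambda\,\cdot),Z)=(Q,Z)>0$. So the decreasing function $\lambda$ stays away from zero. Also $(\Lambda U,Z)\ge\frac12$ by \eqref{B1}. Hence the solution of \eqref{ode} extends beyond $T_1$. Since $|b_s|\lesssim b$ and $s(T_1)<\infty$, we have $b(T_1)>0$. The solution is therefore trapped on $[0,T_1]$.

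By Lemma \ref{energy} and Proposition \ref{H2}, the bounds \eqref{B1} and \eqref{B2} are strict on $[0,T_1]$. It follows that $|\kappa_+(T_1)|=A$. So $I$ is the disjoint union of the sets
$$I_\pm=\{a\in I:\ \kappa_+(T_1(a))=\pm A\}.$$
By \eqref{out}, $T_1$ is the first time at which $|\kappa_+|=A$. In particular, each of $I_\pm$ contains an endpoint of $I$.

Let $a\in I_+$. By \eqref{out}, there is $t'$ slightly larger than $T_1(a)$ such that $\kappa_+(t')>A$, while on $[0,t']$ we have $\kappa_+>-A$ and \eqref{B1}, \eqref{B2} are strict. These conditions persist for nearby parameters, which thus belong to $I_+$. Hence $I_+$ is open in $I$, and likewise so is $I_-$. This contradicts the connectedness of $I$.
\end{proof}

From now on $u$ is the solution given by Proposition \ref{trapped}, and $T=T(a)$. The estimates of Section \ref{improved} hold on $[0,T)$. Since $K$ is now fixed, constants may depend on it. They remain independent of $b_0$.

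\subsection{Finite time blow up}

\begin{lemma}[Position of the light cone]\label{finite}
We have $T<\infty$, and $\lambda(t)\to0$ as $t\to T$. Let $B=(T-t)/\lambda$. For $0<\delta\le\frac1{10}$,
\begin{equation}\label{bB}
|b(t)B(t)-1|\le4\delta\qquad\text{if }b\le b_\delta\text{ on }[t,T).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{finite}]
Whenever $b\le b_\delta$, \eqref{beta} gives
\begin{equation}\label{ratio}
\Big|\frac d{dt}\frac\lambda\beta+1\Big|=\Big|1-\frac b\beta-\frac{\beta_s}{\beta^2}\Big|\le2\delta .
\end{equation}
For $\delta=\frac1{10}$ this holds on all of $[0,T)$. Since $\lambda/\beta>0$, we get $T<\infty$.

By \eqref{point} and \eqref{H1}, the norms $\|\nabla U\|$, $\|\Delta U\|$, $\|v\|$ and $\|\nabla v\|$ are bounded. The support of $u$ is bounded as well. If the decreasing function $\lambda$ had a positive limit, $(u,\pa_tu)$ would be bounded in $H^2\times H^1$, which is impossible. So $\lambda\to0$.

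Now assume that $b\le b_\delta$ on $[t,T)$. By \eqref{ratio}, $\lambda/\beta$ has a limit at $T$. This limit is zero, since otherwise $|\lambda_t|/\lambda=b/\lambda$ would be bounded. Integrating \eqref{ratio} from $t$ to $T$ gives $|(\beta B)^{-1}-1|\le2\delta$. With \eqref{beta}, we get $|bB-1|\le3\delta/(1-2\delta)\le4\delta$.
\end{proof}

\subsection{Flux computations on the light cone}

Set
$$R=T-t,\qquad\tau=-\log R,\qquad\ell=\log B,\qquad\text{so that}\quad\pa_\tau=R\pa_t=B\pa_s,\quad B_s=bB-1 .$$
By \eqref{bB}, $|bB-1|\le\frac25$ on $[0,T)$. In particular $\ell=|\log b|+O(1)$ is large. We introduce two traces on the cone $r=R$:
$$h=Ru(t,R)=BU(B),\qquad F=R^2(\pa_tu-\pa_ru)(t,R)=B^2(v-U')(B).$$
They are related by
\begin{equation}\label{h}
h_\tau=F-h .
\end{equation}
The excess of energy and the corrected momentum inside the cone are
$$E_c=\int_{y\le B}\Big(\frac{v^2}2+\frac{(U')^2}2-\frac{U^4}4\Big)-E(Q,0),\qquad P=\int_{y\le B}v\Lambda Q-16h .$$

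\begin{lemma}[Energy and momentum in the cone]\label{flux}
We have $F=O(b)$ and
\begin{align}
E_c&=32b^2\ell+O(b^2\sqrt\ell),& P&=64b\ell+O(b\sqrt\ell),\label{size}\\
\pa_\tau E_c&=-\tfrac12F^2+O(b^3),&\pa_\tau P&=-8F+32b^2B+O(b^2).\label{balance}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{flux}]
The only information on the remainder that we use is \eqref{point}, which now reads
\begin{equation}\label{crude}
|\e|\lesssim b^2\sqrt{1+|\log y|},\qquad|\e'|+|\eta|\lesssim b^2/y .
\end{equation}
Since $B$ is comparable to $1/b$, it gives $|v(B)|+|\e'(B)|\lesssim b^3$, $F=O(b)$ and $h=O(b\sqrt\ell)$.

\step{1}{Size of $E_c$ and $P$}
By \eqref{crude}, $\int_{y\le B}|\eta\Lambda Q|\lesssim b$ and $\int_{y\le B}\eta^2\lesssim b^2$. So \eqref{poho} gives
$$\int_{y\le B}v\Lambda Q=64b\ell+O(b),\qquad\int_{y\le B}v^2=64b^2\ell+O(b^2).$$
Next we expand the static part of $E_c$ at $Q$. The term of order zero is $E(Q,0)+O(B^{-2})$. The linear term is
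$$\int_{y\le B}(Q'\e'-Q^3\e)=B^3Q'(B)\e(B)=O(b^2\sqrt\ell).$$
The other terms are bounded by $C\int_{y\le B}\big((\e')^2+Q^2\e^2+\e^4\big)\lesssim b^2$. This proves \eqref{size}.

\step{2}{Flux of energy}
By scaling, $E_c+E(Q,0)$ is the energy of $u$ in $\{r\le R\}$. The local conservation of energy gives
$$\pa_tE_c=R^3\Big(-\frac12(\pa_tu-\pa_ru)^2+\frac14u^4\Big)(t,R).$$
Thus $\pa_\tau E_c=-\frac12F^2+\frac14h^4$, and $h^4=O(b^3)$.

\step{3}{Flux of momentum}
By \eqref{Uv}, $v_s=-bDv-H\e+3Q\e^2+\e^3$. We multiply by $\Lambda Q$ and integrate by parts on $\{y\le B\}$, using $H\Lambda Q=0$:
\begin{align*}
\pa_s\int_{y\le B}v\Lambda Q={}&B^3\Big[(B_s-bB)v\Lambda Q+\e'\Lambda Q-\e(\Lambda Q)'\Big](B)\\
&+b\int_{y\le B}v\Phi+\int_{y\le B}(3Q\e^2+\e^3)\Lambda Q .
\end{align*}
By \eqref{poho} and \eqref{crude}, the two terms on the second line are $32b^2+O(b^3)$ and $O(b^4\ell^2)$. By $B_s-bB=-1$ and \eqref{tail}, the boundary term equals
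$$8B(v-\e')(B)-16\e(B)+O(b^3).$$
Here we may replace $\e$ by $U$, because $8BQ'(B)+16Q(B)=16Q^2(B)=O(b^4)$ by \eqref{explicit}. Multiplying by $B$, we obtain
$$\pa_\tau\int_{y\le B}v\Lambda Q=8F-16h+32b^2B+O(b^2).$$
Subtracting $16$ times \eqref{h} cancels $h$ and gives the formula for $\pa_\tau P$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The data \eqref{data} belong to $\mathcal C^\infty_c$. By \eqref{H1}, they satisfy the energy condition for small $b_0$, and the solution is bounded in $\dot H^1\times L^2$. It blows up in finite time by Lemma \ref{finite}. It remains to prove \eqref{law} and \eqref{conv}.

\step{1}{Completing the square}
Let
$$q=\frac F{8b}=O(1),\qquad\omega=\ell^{-1/2}+|bB-1|,\qquad\bar\omega=\limsup_{t\to T}\omega .$$
Lemma \ref{flux} shows that $E_c$ and $P$ are positive, and that
\begin{align*}
\log E_c&=-2\ell+O(\log\ell),&\ell\,\pa_\tau\log E_c&=-q^2+O(\omega),\\
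\log P&=-\ell+O(\log\ell),&\ell\,\pa_\tau\log P&=\tfrac12-q+O(\omega).
\end{align*}
Hence $\frac14(\log E_c)^2$ and $(\log P)^2$ are both $\ell^2+O(\ell\log\ell)$, and
\begin{equation}\label{two}
\pa_\tau\frac{(\log E_c)^2}4=q^2+O(\omega),\qquad\pa_\tau(\log P)^2=2q-1+O(\omega).
\end{equation}
The right hand sides are bounded. So $\ell^2=O(\tau)$ and $\ell\log\ell=o(\tau)$ as $\tau\to\infty$. Let $\langle\cdot\rangle$ denote the mean over $[-\log T,\tau]$. Integrating \eqref{two}, we get
$$\frac{\ell^2}\tau=\langle q^2\rangle+O(\bar\omega)+o(1),\qquad\frac{\ell^2}\tau=2\langle q\rangle-1+O(\bar\omega)+o(1).$$
The difference of these identities gives
$$(\langle q\rangle-1)^2\le\langle(q-1)^2\rangle=O(\bar\omega)+o(1).$$
Inserting this in the second one, we obtain
\begin{equation}\label{limsup}
\limsup_{t\to T}\Big|\frac{\ell^2}\tau-1\Big|\le C\sqrt{\bar\omega},
\end{equation}
where $C$ does not depend on $b_0$.

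\step{2}{The blow up speed}
Since $b\le\sqrt{b_0}$ on $[0,T)$, \eqref{bB} shows that $\bar\omega\to0$ as $b_0\to0$. Fix $b_0$ so small that $C\sqrt{\bar\omega}\le\frac12$. Then \eqref{limsup} gives $\ell\to\infty$, that is, $b\to0$ as $t\to T$. Now \eqref{bB} applies near $T$ for every $\delta$, so in fact $\bar\omega=0$. By \eqref{limsup} again,
$$\log\frac{T-t}{\lambda(t)}=\ell=\sqrt\tau\,(1+o(1)),$$
which is \eqref{law}.

\step{3}{Convergence of the remainder}
We have $\pa_t(u-Q_\lambda)=\lambda^{-2}\eta(r/\lambda)$ and $\pa_{tt}u=\lambda^{-3}(b^2\Phi-g)(r/\lambda)$. Hence
$$\big\|\pa_t(u-Q_\lambda,\pa_tu)\big\|_{\dot H^1\times L^2}\lesssim\frac{\N+b^2}\lambda\lesssim\frac{b^2}\lambda .$$
This is integrable up to $T$, because $\ell\sim\sqrt\tau$ gives
$$\int_0^T\frac{b^2}\lambda\,dt=\int_{-\log T}^\infty b^2B\,d\tau\lesssim\int_{-\log T}^\infty e^{-\ell}\,d\tau<\infty .$$
So $(u-Q_\lambda,\pa_tu)$ has a limit in $\dot H^1\times L^2$ as $t\to T$, which is \eqref{conv}.
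\end{proof}

\appendix

\section{Two linear estimates}

We prove here the two standard facts about $H$ used above. Let $\Gamma$ solve $H\Gamma=0$ on $(0,\infty)$, with Wronskian
$$y^3\big(\Gamma(\Lambda Q)'-\Gamma'\Lambda Q\big)=1 .$$
Integrating $(\Gamma/\Lambda Q)'=-y^{-3}(\Lambda Q)^{-2}$ near $0$ and near $\infty$ shows that $\Gamma\sim\frac12y^{-2}$ as $y\to0$, and that $|\Gamma|\lesssim1+y^{-2}$.

\begin{lemma}[Inversion of $H$]\label{green}
There is a linear map $G$ on $L^2$ such that
\begin{equation}\label{G}
|Gf(y)|\lesssim\|f\|\sqrt{1+|\log y|}
\end{equation}
and $Q^2G$ is a Hilbert--Schmidt operator on $L^2$. If $\e$ is smooth, $H\e\in L^2$ and $(\e,Z)=0$, then
$$\e=GH\e,\qquad\|\Delta\e\|+\|y\e'\|_{L^\infty}\lesssim\|H\e\| .$$
\end{lemma}

\begin{proof}
By variation of constants, the function
$$G_0f(y)=\Gamma(y)\int_0^yf\Lambda Q\,z^3dz-\Lambda Q(y)\int_1^yf\Gamma\,z^3dz$$
solves $HG_0f=f$ on $(0,\infty)$. We apply the Cauchy--Schwarz inequality to each integral. For $y\le1$, the two terms are $O(\|f\|)$ and $O(\|f\|\sqrt{|\log y|})$. For $y\ge1$, they are $O(\|f\|\sqrt{1+\log y})$ and $O(\|f\|)$. Hence
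$$Gf=G_0f-(G_0f,Z)\Lambda Q$$
satisfies \eqref{G}. For an orthonormal basis $(e_n)$ of $L^2$, \eqref{G} means that $\sum_n|Ge_n(y)|^2\lesssim1+|\log y|$. Therefore $\sum_n\|Q^2Ge_n\|^2<\infty$.

The difference $\e-GH\e$ is a linear combination of $\Lambda Q$ and $\Gamma$. It is $o(y^{-2})$ at the origin and orthogonal to $Z$, so it vanishes. Finally, $\|\Delta\e\|\le\|H\e\|+3\|Q^2\e\|\lesssim\|H\e\|$ and $|y^3\e'(y)|=|\int_0^y\Delta\e\,z^3dz|\le y^2\|\Delta\e\|$.
\end{proof}

\begin{lemma}[Coercivity of $H$]\label{coer}
There are $c,C>0$ such that, for all $f\in\dot H^1$,
$$(Hf,f):=\int|\nabla f|^2-3Q^2f^2\ge c\|\nabla f\|^2-C\big[(f,\psi)^2+(f,Z)^2\big].$$
\end{lemma}

\begin{proof}
By Lemma \ref{spec} and density, the form $\mathcal B(f)=(Hf,f)+\nu^2(f,\psi)^2$ is nonnegative on $\dot H^1$. Write
$$\mathcal B(f)+(f,\psi)^2+(f,Z)^2=\|\nabla f\|^2+\mathcal W(f).$$
The form $\mathcal W$ is sequentially weakly continuous on $\dot H^1$, by Rellich's theorem and the decay of $Q$. If the lemma fails, there is a sequence with $\|\nabla f_n\|=1$ and $\mathcal W(f_n)\to-1$. A weak limit $f$ satisfies $\mathcal W(f)=-1$ and $\|\nabla f\|\le1$. So $f\ne0$ and $\mathcal B(f)=(f,\psi)=(f,Z)=0$. Since $f$ minimizes $\mathcal B$, it solves $Hf=0$. As $\Gamma\notin L^4$, $f$ is a multiple of $\Lambda Q$. Then $(f,Z)=0$ gives $f=0$, a contradiction.
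\end{proof}

\end{document}
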